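\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly Chordal and Meyniel Graphs]{Quadratic Gr\"obner Bases from Weakly Chordal and Meyniel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The independent sets of a graph define a toric ideal. For weakly chordal graphs and for Meyniel graphs, two of the classical families of perfect graphs, this ideal is known to be generated by quadrics. We prove that for both families it has a square-free quadratic Gr\"obner basis, strengthening results by Ohsugi, Shibata and Tsuchiya. Equivalently, their stable set polytopes have regular unimodular flag triangulations. Our main tools are two constructions that turn even pairs of vertices into monomial orders. The normal forms are optimal colorings.
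\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct quadratic Gr\"obner bases for the toric ideals $I_G$ defined by the independent sets of graphs $G$. Such bases are known for bipartite and almost bipartite graphs by Engstr\"om and Nor\'en~\cite{EN}, for comparability graphs by Hibi and Li~\cite{HL}, for chordal graphs by Matsuda, Ohsugi and Shibata~\cite{MOS}, and for perfectly orderable graphs by Ohsugi, Shibata and Tsuchiya~\cite{OST}.

The perfectly orderable graphs are one of three classical families that can be colored by contracting even pairs. The other two are the Meyniel graphs and the weakly chordal graphs. Their ideals are generated by quadrics, according to Ohsugi, Shibata and Tsuchiya~\cite{OST} in the first case, and Ohsugi and Tsuchiya~\cite{OT} in the second. Those theorems leave open whether there are quadratic Gr\"obner bases. This does not come for free. Matsuda~\cite{Matsuda} found graphs whose ideals are generated by quadrics but have no quadratic Gr\"obner basis, and for matroids the existence of such bases was recently disproved~\cite{BCLLM,DFMR}. We settle the problem for both families.

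\begin{theorem}\label{thm:main}
If $G$ is weakly chordal or Meyniel, then $I_G$ has a square-free quadratic Gr\"obner basis.
\end{theorem}

\subsection{An overview of the paper}
In Section~\ref{sec:fibers} we define the ideals and describe quadratic Gr\"obner bases by sinks in fibers. The graph theory we need is collected in Section~\ref{sec:graphs}.

Our first construction is in Section~\ref{sec:expand}. We expand an even pair to a triangle. This keeps the number of independent sets and increases the number of vertices, and a quadratic Gr\"obner basis of the new graph gives one of the old graph. In Section~\ref{sec:weakly} we repeat this until a weakly chordal graph has become complete.

Our second construction is in Section~\ref{sec:trees}. The independent sets are ordered by a decision tree, and this order replaces the fixed order of the vertices that is available in a perfectly orderable graph. In Section~\ref{sec:meyniel} we get suitable trees for Meyniel graphs from a coloring algorithm by Hertz~\cite{Hertz}.

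The consequences for polytopes and Koszul algebras are in Section~\ref{sec:polytopes}, and those for colorings are in Section~\ref{sec:coloring}.

\section{Fibers and sinks}\label{sec:fibers}

All graphs are finite and simple, and $\mathbf{k}$ is any field. Our reference for toric ideals is Sturmfels~\cite{Sturmfels}.

\begin{definition}
For a graph $G$, let $R_G=\mathbf{k}[r_S \mid S \textrm{ is independent in } G]$. The ideal $I_G$ is the kernel of the map from $R_G$ to $\mathbf{k}[s,\, t_v \mid v\in V(G)]$ defined by
\[ r_S\mapsto s\prod_{v\in S}t_v. \]
\end{definition}

The empty set is independent. For a monomial $m=r_{S_1}\cdots r_{S_k}$, let $d_v(m)$ be the number of indices $i$ with $v\in S_i$. These numbers form the \emph{multidegree} of $m$. The \emph{fiber} of $m$ consists of the monomials with the same degree and multidegree as $m$. As a vector space, $I_G$ is spanned by the differences of monomials in a common fiber.

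As in~\cite{EN}, we find Gr\"obner bases by moving inside the fibers towards a normal form. Fix a monomial order on $R_G$. A monomial is a \emph{sink} if each of its quadratic divisors is the smallest monomial of its own fiber. Any divisor of a sink is a sink, and the smallest monomial of any fiber is a sink. The order is \emph{good} if no fiber contains two sinks.

\begin{lemma}\label{lemma:sinks}
A monomial order is good if and only if $I_G$ has a quadratic Gr\"obner basis for that order. In that case the basis can be chosen to consist of differences of square-free monomials.
\end{lemma}
\begin{proof}
A monomial is outside the initial ideal of $I_G$ exactly when it is the smallest one in its fiber. Let $J$ be generated by the quadratic monomials of the initial ideal. The monomials outside $J$ are the sinks. Hence $J$ is the whole initial ideal if and only if every sink is the smallest monomial in its fiber, that is, if and only if the order is good.

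In that case the binomials $m-n$, with $m$ and $n$ different quadratic monomials in a common fiber, form a Gr\"obner basis. No square occurs in them, since $r_S^2$ is alone in its fiber.
\end{proof}

The moves we use are the Kempe changes of graph coloring. We write $S\Delta T$ for the symmetric difference, and $G[W]$ for the subgraph induced by $W$.

\begin{lemma}\label{lemma:kempe}
Let $S$ and $T$ be independent, and let $K$ be the vertex set of a component of $G[S\Delta T]$. Then $S\Delta K$ and $T\Delta K$ are independent, and $r_{S\Delta K}r_{T\Delta K}$ is in the fiber of $r_Sr_T$.
\end{lemma}
\begin{proof}
An edge inside $S\Delta K$ would join some $p\in S\setminus K$ to some $q\in T\cap K$. Then $p\notin T$, since $T$ is independent. So $p$ is a neighbor of $q$ in $G[S\Delta T]$, contradicting that $p\notin K$. The same argument applies to $T\Delta K$. The multidegree is kept, since the vertices of $K$ only change sides.
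\end{proof}

We will use two more facts about this situation. A path in $G[S\Delta T]$ alternates between $S\setminus T$ and $T\setminus S$, and a vertex of $S\cap T$ has no neighbor in $S\cup T$.

\section{Even pairs and perfect graphs}\label{sec:graphs}

The length of a path or a cycle is its number of edges, and it is odd or even according to its length. A \emph{hole} is an induced cycle of length at least five, and an \emph{antihole} is an induced subgraph whose complement is a cycle of length at least five. The set of neighbors of $v$ is $N(v)$.

\begin{definition}
A graph is \emph{weakly chordal} if it has no holes and no antiholes. A graph is \emph{Meyniel} if every odd cycle of length at least five has at least two chords.
\end{definition}

These graphs are perfect by theorems of Hayward~\cite{Hayward} and Meyniel~\cite{Meyniel}. Chordal graphs belong to both families. Their complements are weakly chordal, and bipartite graphs are Meyniel. The cycle $C_6$ is Meyniel but not weakly chordal, and a five-cycle with one chord is weakly chordal but not Meyniel.

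\begin{definition}
Two different non-adjacent vertices form an \emph{even pair} if there is no odd induced path between them. They form a \emph{two-pair} if all induced paths between them have length two.
\end{definition}

A two-pair is an even pair, and vertices in different components form a two-pair. To \emph{contract} two vertices is to replace them by one vertex adjacent to all of their neighbors. Bertschi~\cite{Bertschi} observed that the vertices of an even pair can be given the same color by a Kempe change, and that observation is behind both of our constructions. We also need a theorem by Hayward, Ho\`ang and Maffray~\cite{HHM}.

\begin{theorem}\label{thm:HHM}
A weakly chordal graph that is not complete has a two-pair.
\end{theorem}

\section{Expanding an even pair}\label{sec:expand}

If we contract two vertices, then we lose the independent sets that contain only one of them. To keep all variables of the ring, we add the contracted vertex without removing the old ones.

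\begin{definition}
Let $u$ and $v$ be different non-adjacent vertices of $G$. The \emph{expansion} $G^{uv}$ is obtained from $G$ by adding the edge $uv$, and a new vertex $z$ whose neighbors are $\{u,v\}\cup N(u)\cup N(v)$.
\end{definition}

A related operation, in which only the heavier of $u$ and $v$ is kept, occurs in the weighted coloring algorithm of~\cite{HHM}. The point of keeping both is that $G^{uv}$ does not depend on any weights, so the same graph can be used for all fibers.

For an independent set $S$ of $G$, define
\[
S^\ast=\left\{
\begin{array}{cl}
(S\setminus\{u,v\})\cup\{z\} & \textrm{if } u,v\in S,\\
S & \textrm{otherwise.}
\end{array}
\right.
\]
This is a bijection from the independent sets of $G$ to those of $G^{uv}$, and we use it to identify $R_G$ with $R_{G^{uv}}$. Let $e(m)$ be the number of factors $r_S$ of $m$, counted with multiplicity, for which $u,v\in S$. The multidegree $d^\ast$ of $m$ with respect to $G^{uv}$ is
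\begin{equation}\label{eq:degrees}
d^\ast_z(m)=e(m),\qquad d^\ast_u(m)=d_u(m)-e(m),\qquad d^\ast_v(m)=d_v(m)-e(m),
\end{equation}
and $d^\ast_w(m)=d_w(m)$ for the other vertices $w$. Thus the fibers of $G^{uv}$ are obtained by dividing the fibers of $G$ according to the value of $e$.

\begin{proposition}\label{prop:expand}
Let $u,v$ be an even pair of a graph $G$. If $G^{uv}$ has a good order, then so has $G$.
\end{proposition}
\begin{proof}
Let $\prec^\ast$ be a good order for $G^{uv}$. Define a monomial order $\prec$ by first comparing degrees, then declaring the monomial with the larger value of $e$ to be the smaller one, and finally breaking ties by $\prec^\ast$. Let $m$ be a sink for $G$ and $\prec$.

First we show that
\begin{equation}\label{eq:min}
e(m)=\min(d_u(m),d_v(m)).
\end{equation}
If not, then $m$ has a factor $r_S$ with $u\in S$ and $v\notin S$, and a factor $r_T$ with $v\in T$ and $u\notin T$. Let $K$ be the component of $v$ in $G[S\Delta T]$. A shortest path from $u$ to $v$ in that graph would be odd and induced in $G$, so $u\notin K$. Then $S\Delta K$ contains both $u$ and $v$. By Lemma~\ref{lemma:kempe}, the monomial $r_{S\Delta K}r_{T\Delta K}$ is in the fiber of $r_Sr_T$. It has a larger value of $e$, so it is smaller. This contradicts that $m$ is a sink.

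Next we note that $m$ is also a sink for $G^{uv}$ and $\prec^\ast$. A quadratic divisor of $m$ is the smallest monomial in its fiber for $G$. Its fiber for $G^{uv}$ is a subset of that fiber, and on this subset the two orders agree.

By (\ref{eq:degrees}) and (\ref{eq:min}), two sinks in the same fiber for $G$ are in the same fiber for $G^{uv}$. They are sinks there too, so they are equal.
\end{proof}

\section{Independent sets of weakly chordal graphs}\label{sec:weakly}

\begin{theorem}\label{thm:weakly}
If $G$ is weakly chordal, then $I_G$ has a square-free quadratic Gr\"obner basis.
\end{theorem}

To use Proposition~\ref{prop:expand} repeatedly, we have to stay among the weakly chordal graphs. It is known that they are closed under contracting a two-pair~\cite{HHM}, and under joining a two-pair by an edge~\cite{SS}. The next lemma combines these facts, and we include a direct proof.

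\begin{lemma}\label{lemma:closed}
If $u,v$ is a two-pair of a weakly chordal graph $G$, then $G^{uv}$ is weakly chordal.
\end{lemma}
\begin{proof}
Assume that $F$ is a hole or an antihole of $G^{uv}$. An antihole on five vertices is a hole, so we only consider antiholes on at least six vertices. We list the vertices of an antihole cyclically, in such a way that the non-adjacent pairs are the consecutive ones.

In $F$, no closed neighborhood of a vertex is contained in the closed neighborhood of another one. In $G^{uv}$, the closed neighborhoods of $u$ and $v$ are contained in that of $z$. Hence, if $F$ contains $z$, then it contains neither $u$ nor $v$. Since $F$ is not an induced subgraph of $G$, there are four cases.

\begin{itemize}
\item[1.] \emph{$F$ is a hole containing $u$ and $v$.}

Removing the edge $uv$ leaves an induced path of $G$ from $u$ to $v$ of length at least four.

\item[2.] \emph{$F$ is an antihole containing $u$ and $v$.}

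The vertices $u$ and $v$ divide the cyclic list into two arcs of length at least two. If one arc has length at least four, let $u'$ and $v'$ be the vertices on it next to $u$ and $v$. Otherwise both arcs have length three, and we take $u'$ next to $u$ on one arc, and $v'$ next to $v$ on the other. In both situations $u,v',u',v$ is an induced path of $G$ of length three.

\item[3.] \emph{$F$ is a hole containing $z$.}

Let $P$ be the path obtained by removing $z$. Its inner vertices are adjacent to neither $u$ nor $v$, and each of its ends is adjacent to at least one of them. Neither $u$ nor $v$ is adjacent to both ends, since $G$ has no hole. So $P$ extends to an induced path of $G$ from $u$ to $v$ of length at least five.

\item[4.] \emph{$F$ is an antihole containing $z$.}

Let the cyclic list be $z,p_1,\ldots,p_k$, where $k\geq 5$. The vertices $p_1$ and $p_k$ are adjacent to neither $u$ nor $v$. Let $j>1$ be minimal with $p_j$ not adjacent to $u$. If $j\geq4$, then $u,p_1,\ldots,p_j$ is an antihole of $G$. So $u$ is non-adjacent to one of $p_2$ and $p_3$, and the same is true for $v$. But both $p_2$ and $p_3$ are neighbors of $z$. By symmetry of $u$ and $v$, we can assume that $p_3\in N(u)\setminus N(v)$ and $p_2\in N(v)\setminus N(u)$. Then $u,p_3,p_k,p_2,v$ is an induced path of $G$ of length four.
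\end{itemize}
Each case contradicts that $u,v$ is a two-pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weakly}]
Let $c(G)$ be the number of independent sets of $G$ with at least two elements. We prove by induction on $c(G)$ that there is a good order.

If $c(G)=0$, then $G$ is complete. Every fiber has only one monomial, and any order is good. Otherwise $G$ has a two-pair $u,v$ by Theorem~\ref{thm:HHM}, and $G^{uv}$ is weakly chordal by Lemma~\ref{lemma:closed}. The graph $G^{uv}$ has as many independent sets as $G$, and one more vertex, so $c(G^{uv})=c(G)-1$. By induction $G^{uv}$ has a good order, and then $G$ has one by Proposition~\ref{prop:expand}. Now apply Lemma~\ref{lemma:sinks}.
\end{proof}

\begin{example}
Let $G$ be the path with edges $12$, $23$ and $34$. Expanding the pairs $\{1,3\}$, $\{2,4\}$ and $\{1,4\}$, in this order, turns it into $K_7$. The Gr\"obner basis, with the initial monomials written first, is
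\[
\begin{array}{lll}
r_1r_3-r_{13}r_\emptyset, & r_2r_4-r_{24}r_\emptyset, & r_1r_4-r_{14}r_\emptyset,\\
r_{14}r_3-r_{13}r_4, & r_2r_{14}-r_{24}r_1. &
\end{array}
\]
There is one column for each expansion.
\end{example}

\section{Decision trees}\label{sec:trees}

The cycle $C_6$ has no two-pair, and expanding any of its even pairs creates a hole of length five. For graphs with holes we use another construction, which determines the factors of a sink one at a time.

A \emph{state} of $G$ is a pair $(X,U)$ with $X\subseteq U\subseteq V(G)$ and $X$ independent. The vertices of $X$ are \emph{accepted}, and those outside $U$ are \emph{rejected}. The graph $H(X,U)$ consists of $G[U\setminus X]$ and one more vertex $x$, which is adjacent to the vertices that have a neighbor in $X$. The vertices of $U\setminus X$ that are not adjacent to $x$ are the \emph{candidates}. For a candidate $y$, we get $H(X\cup\{y\},U)$ from $H(X,U)$ by contracting $x$ and $y$, and we get $H(X,U\setminus\{y\})$ by deleting $y$.

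\begin{definition}
A \emph{decision tree} of $G$ is a binary tree of states with root $(\emptyset,V(G))$. A state without candidates is a leaf. At any other state $(X,U)$ of the tree a candidate $y$ is chosen, and the children are $(X\cup\{y\},U)$ and $(X,U\setminus\{y\})$. The tree is \emph{even} if $x$ and the chosen candidate always form an even pair of $H(X,U)$.
\end{definition}

A decision tree is finite, since a child has fewer candidates than its parent. Any set $W\subseteq V(G)$ has a \emph{route} from the root to a leaf, on which a chosen candidate is accepted if and only if it is in $W$. A state $(X,U)$ of the tree is on this route exactly when $X\subseteq W\subseteq U$. Let $g(W)$ be the set of accepted vertices at the end of the route.

If $S$ is independent, then $g(S)=S$, since a vertex of $S\setminus g(S)$ would be a candidate at a leaf. So different independent sets have different routes. We say that $S$ is \emph{earlier} than $T$ if $S$ contains the chosen candidate at the state where their routes part. This is a linear order $S_1,S_2,\ldots$ of the independent sets, with $S_1$ the earliest.

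The monomial order of the tree is the graded reverse lexicographic order with $r_{S_1}\prec r_{S_2}\prec\cdots$. That is, if $m$ and $n$ have the same degree, then $m\prec n$ when the earliest variable with different exponents in $m$ and $n$ has the larger exponent in $m$.

\begin{lemma}\label{lemma:first}
Let $m$ be a sink of positive degree for the order of an even decision tree, and let $W=\{v\mid d_v(m)>0\}$. Then $r_{g(W)}$ divides $m$.
\end{lemma}
\begin{proof}
Let $S$ be the earliest set for which $r_S$ divides $m$, and assume that $S\neq g(W)$. Then the routes of $S$ and $W$ part at some state $(X,U)$ with chosen candidate $y$. We have $X\subseteq S\subseteq W\subseteq U$, and $y\in W\setminus S$. Choose a factor $r_T$ of $m$ with $y\in T$, and let $K$ be the component of $y$ in $G[S\Delta T]$.

We claim that $K$ is disjoint from $X$. Otherwise, let $y=p_0,p_1,\ldots,p_\ell$ be a shortest path in $G[S\Delta T]$ from $y$ to $X$. It starts in $T\setminus S$ and ends in $S\setminus T$, so $\ell$ is odd. The vertices $p_0,\ldots,p_{\ell-2}$ have no neighbors in $X\setminus T$, since the path is shortest. They have no neighbors in $X\cap T$ either, since that is a subset of $S\cap T$. All vertices of the path are in $U$. It follows that $p_0,\ldots,p_{\ell-1},x$ is an odd induced path in $H(X,U)$, contradicting that the tree is even.

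By the claim, $X\cup\{y\}\subseteq S\Delta K\subseteq U$. The set $S\Delta K$ is independent by Lemma~\ref{lemma:kempe}, and its route accepts $y$ at the state $(X,U)$. Hence it is earlier than $S$, and then also earlier than $T$. So $r_{S\Delta K}r_{T\Delta K}$ is a smaller monomial in the fiber of $r_Sr_T$, contradicting that $m$ is a sink.
\end{proof}

\begin{proposition}\label{prop:tree}
The order of an even decision tree is good.
\end{proposition}
\begin{proof}
We use induction on the degree, and there is nothing to prove in degree zero. Two sinks of positive degree in the same fiber have the same set $W$, so both are divisible by $r_{g(W)}$ according to Lemma~\ref{lemma:first}. The quotients are sinks in a common fiber, and they are equal by induction.
\end{proof}

\section{Independent sets of Meyniel graphs}\label{sec:meyniel}

The graphs $H(X,U)$ need not be Meyniel even if $G$ is. Following Hertz~\cite{Hertz}, we work in a slightly larger family.

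\begin{definition}
A vertex $x$ of a graph is a \emph{pivot} if every odd cycle of length at least five has at least two chords, or has a chord incident to $x$. A graph with a pivot is \emph{quasi-Meyniel}.
\end{definition}

Every vertex of a Meyniel graph is a pivot. A pivot remains a pivot when other vertices are deleted, and deleting the pivot leaves a Meyniel graph.

\begin{theorem}\label{thm:meyniel}
If $G$ is Meyniel or quasi-Meyniel, then $I_G$ has a square-free quadratic Gr\"obner basis for a reverse lexicographic order.
\end{theorem}

We need three lemmas. They are essentially the correctness proof of the coloring algorithm of Hertz~\cite{Hertz}, which was also used for quadratic generation in~\cite{OST}. We prove them in the form required for our trees.

Let $P$ be an induced path, and let $q$ be a vertex outside $P$ that is adjacent to both of its ends. The neighbors of $q$ cut $P$ into subpaths, which we call \emph{segments}.

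\begin{lemma}\label{lemma:segments}
Let $x$ be a pivot, and let $P$ and $q$ be as above. Assume that $x$ is neither $q$ nor an inner vertex of $P$. Then $q$ is adjacent to all vertices of $P$, or all segments are even. In particular, if $P$ is odd, then $q$ is adjacent to all of its vertices.
\end{lemma}
\begin{proof}
An odd segment of length at least three would form an odd hole together with $q$. So every segment is even or has length one. If both kinds occur, then two segments of different kinds meet at an inner vertex $p$ of $P$. Together with $q$ they form an odd cycle of length at least five, whose only chord is $pq$. This chord is not incident to $x$, which is a contradiction.
\end{proof}

A \emph{partner} of $x$ is a vertex that, among the vertices different from $x$ and not adjacent to $x$, has the largest number of common neighbors with $x$.

\begin{lemma}\label{lemma:partner}
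A pivot $x$ and a partner $y$ of it form an even pair.
\end{lemma}
\begin{proof}
Assume that $x,p_1,\ldots,p_k=y$ is an odd induced path. Then $k\geq3$, and no common neighbor of $x$ and $y$ is on the path. By Lemma~\ref{lemma:segments}, all of these common neighbors are adjacent to $p_2$. The vertex $p_1$ is adjacent to $x$ and $p_2$, but not to $y$. So $p_2$, which is not adjacent to $x$, has more common neighbors with $x$ than $y$ has.
\end{proof}

\begin{lemma}\label{lemma:pivot}
Let $x$ be a pivot of $H$ and let $y$ be a partner of $x$. If $H'$ is obtained by contracting $x$ and $y$ to a vertex $x'$, then $x'$ is a pivot of $H'$.
\end{lemma}
\begin{proof}
Assume that $H'$ has an odd cycle $Z$ of length at least five with at most one chord, and with no chord incident to $x'$. Choose a shortest one. If $Z$ has a chord, then it divides $Z$ into two induced cycles. One of them is odd, and that one is a triangle by the choice of $Z$.

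The cycle $Z$ contains $x'$, since $x$ is a pivot of $H$. Write it as $x',p_1,\ldots,p_k$, where $k\geq4$ is even. The vertices $p_2,\ldots,p_{k-1}$ are adjacent to neither $x$ nor $y$. If one of $x$ and $y$ were adjacent to both $p_1$ and $p_k$, then putting it in the place of $x'$ would give a cycle contradicting that $x$ is a pivot of $H$. So we can assume that $p_1\in N(x)\setminus N(y)$ and $p_k\in N(y)\setminus N(x)$. Set $p_0=x$ and $p_{k+1}=y$.

If $Z$ has no chord, then $p_0,p_1,\ldots,p_{k+1}$ is an odd induced path. If the chord is $p_1p_k$, then $x,p_1,p_k,y$ is an odd induced path. Both are excluded by Lemma~\ref{lemma:partner}. Hence the chord is $p_ip_{i+2}$ for some $1\leq i\leq k-2$, and
\[ P:\quad p_0,\ldots,p_i,p_{i+2},\ldots,p_{k+1} \]
is an induced path of $H$ from $x$ to $y$ of length $k$.

We claim that any common neighbor $q$ of $x$ and $y$ is adjacent to all vertices of $P$. Note that $q$ is none of the vertices $p_j$. If the claim is false, then all segments of $P$ are even by Lemma~\ref{lemma:segments}. In particular, $q$ is not adjacent to two consecutive vertices of $P$. There are two cases.
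\begin{itemize}
\item[1.] \emph{The vertex $q$ is not adjacent to $p_{i+1}$.}

Take the segment containing the edge $p_ip_{i+2}$, and replace that edge by the path through $p_{i+1}$. Together with $q$ this is an odd cycle of length at least five. Its only chord is $p_ip_{i+2}$, which is not incident to $x$ since $i\geq1$. This contradicts that $x$ is a pivot.

\item[2.] \emph{The vertex $q$ is adjacent to $p_{i+1}$.}

The paths $p_0,\ldots,p_{i+1}$ and $p_{i+1},\ldots,p_{k+1}$ are induced, and $q$ is adjacent to their ends. Their lengths are at least two and sum to $k+1$, so one of them is odd and of length at least three. By Lemma~\ref{lemma:segments}, the vertex $q$ is adjacent to all vertices of that path. Two of those are consecutive on $P$, which is a contradiction.
\end{itemize}
This proves the claim. The third vertex of $P$ is not adjacent to $x$. It is adjacent to $p_1$, and to all common neighbors of $x$ and $y$. Since $p_1\in N(x)\setminus N(y)$, this contradicts that $y$ is a partner.
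\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meyniel}]
First let $G$ be Meyniel. At every state $(X,U)$ with candidates, choose a partner of $x$ in $H(X,U)$. At the root, $x$ is an isolated vertex added to $G$, and it is a pivot. It remains a pivot when a candidate is rejected, and by Lemma~\ref{lemma:pivot} also when a candidate is accepted. So $x$ is a pivot at all states of the tree, and the tree is even by Lemma~\ref{lemma:partner}.

If $G$ is quasi-Meyniel, then choose a pivot of $G$ as the candidate at the root. It forms an even pair with the isolated vertex $x$. At both children $x$ is a pivot, and we continue as above.

In both cases we are done by Proposition~\ref{prop:tree} and Lemma~\ref{lemma:sinks}.
\end{proof}

Theorems~\ref{thm:weakly} and~\ref{thm:meyniel} together prove Theorem~\ref{thm:main}.

\begin{example}
Let $G$ be the cycle $C_6$ with vertices $1,\ldots,6$ in cyclic order, and break ties by the smallest label. The root chooses $1$. If it is accepted, then the candidates are $3$, $4$ and $5$, and the tree chooses $3$. If $3$ is rejected, then $5$ is chosen before $4$, since it shares the neighbor $6$ with $1$. The order of the independent sets starts with
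\[ \{1,3,5\},\quad \{1,3\},\quad \{1,5\},\quad \{1,4\},\quad \{1\}. \]
By Lemma~\ref{lemma:first}, any sink whose multidegree is positive at all six vertices is divisible by $r_{135}$.
\end{example}

\section{Polytopes and Koszul algebras}\label{sec:polytopes}

The \emph{stable set polytope} of $G$ is the convex hull of the characteristic vectors of its independent sets. A triangulation is \emph{flag} if all its minimal non-faces have two elements.

\begin{corollary}\label{cor:polytope}
If $G$ is weakly chordal or quasi-Meyniel, then its stable set polytope has a regular unimodular flag triangulation, and $R_G/I_G$ is Koszul.
\end{corollary}
\begin{proof}
A square-free initial ideal of a toric ideal is the Stanley--Reisner ideal of a regular unimodular triangulation, by Theorem~8.3 and Corollary~8.9 of~\cite{Sturmfels}. The lattice is $\mathbb{Z}^{V(G)}$, since the origin and the unit vectors are vertices. The triangulation is flag because the initial ideal is quadratic. An algebra with a quadratic Gr\"obner basis is Koszul, see~\cite{Froberg}.
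\end{proof}

For perfect graphs without holes we get a characterization.

\begin{corollary}
For a perfect graph $G$ without holes, the following are equivalent.
\begin{itemize}
\item[(1)] The graph $G$ is weakly chordal.
\item[(2)] The ideal $I_G$ has a quadratic Gr\"obner basis.
\item[(3)] The ideal $I_G$ is generated by quadrics.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:weakly} shows that (1) implies (2), and (2) implies (3). That (3) implies (1) is in~\cite{OST}, and the obstruction goes back to~\cite{EN}. If $G$ is not weakly chordal, then it has an antihole. Since $G$ is perfect, the antihole has $2k$ vertices for some $k\geq3$. Consider the fiber of degree $k$ with multidegree one on the antihole and zero elsewhere. It has exactly two monomials, given by the two perfect matchings of $C_{2k}$. They have no common factor, so no quadratic move connects them.
\end{proof}

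The natural next question is whether $I_G$ has a quadratic Gr\"obner basis whenever $G$ is perfect and $I_G$ is generated by quadrics. We do not answer that here. In particular, our theorems do not cover all of the dart-free and even prism-free graphs for which quadratic generation is proved in~\cite{OT}. Propositions~\ref{prop:expand} and~\ref{prop:tree} are valid for all graphs, but they need even pairs that can be chosen simultaneously for all fibers.

\section{Colorings}\label{sec:coloring}

Up to renaming the colors, a coloring of $G$ with $k$ available colors is a monomial of degree $k$ with multidegree one at every vertex. The unused colors are the factors $r_\emptyset$. An \emph{improvement} recolors the vertices of two color classes, using the same two colors, in such a way that the monomial becomes smaller.

It follows from~\cite{Bertschi} that all $k$-colorings of a weakly chordal or Meyniel graph are connected by Kempe changes. The Gr\"obner bases give a direction to these changes in which it is impossible to get stuck at the wrong coloring.

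\begin{proposition}
Let $G$ be weakly chordal or quasi-Meyniel, with the order constructed in Theorem~\ref{thm:weakly} or Theorem~\ref{thm:meyniel}. There is a partition of $V(G)$ into $\chi(G)$ independent sets such that every maximal sequence of improvements, starting from any coloring with any number of colors, ends at this partition.
\end{proposition}
\begin{proof}
The fibers are finite, so a maximal sequence ends at the unique sink of its fiber. We check that the factors of this sink other than $r_\emptyset$ do not depend on the degree $k$.

For a weakly chordal graph, (\ref{eq:degrees}) and (\ref{eq:min}) determine the multidegree of the sink after each expansion, without reference to $k$. When the graph has become complete, this multidegree lists the exponents of all variables except $r_\emptyset$. For a quasi-Meyniel graph, Lemma~\ref{lemma:first} determines the factors one by one from the multidegree, until only factors $r_\emptyset$ are left.

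So the partition is the same for all $k\geq\chi(G)$. Taking $k=\chi(G)$ shows that it has $\chi(G)$ parts.
\end{proof}

\end{document}
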